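\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{The Redundancy of Index Assignment\\ for Any Number of Channels and Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple description scalar quantizer sends an integer over $k$ channels, each carrying one of $n$ symbols, so that the loss of some channels leaves a bounded error. We determine, within an absolute constant factor, the redundancy needed to guarantee a prescribed error for every number of failures simultaneously. The formula holds for all $k$ and $n$, and for all errors up to a constant fraction of $n^k/k$. It includes the classical order of redundancy of erasure codes, and at low redundancy it obeys a square-root law. For example, giving up a fraction $\varepsilon\le 1/2$ of the codewords makes the optimal error under one failure $n^k\exp(-\Theta(\ln k+k\varepsilon^2))$. The main tool is an isoperimetric inequality for many separated sets in a Hamming graph, with constants independent of $n$. It also shows that the integrity of the $k$-dimensional hypercube has order $2^k\sqrt{(\ln k)/k}$, closing a gap that dates from 1991.
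\end{abstract}

\section{Introduction}

An integer is to be sent over $k$ channels, each of which either delivers its symbol or fails. The receiver should recover the integer exactly when nothing is lost. Otherwise the error should be bounded in terms of the number of failures. If every tuple of symbols is a codeword, the channels carry as much as they can, but one failure can cause a very large error. An erasure code removes the error altogether, but it uses only a small fraction of the tuples. We ask how many tuples must be given up to reach a prescribed point between these extremes.

\subsection{Background}

This is the scalar, worst-case form of the Multiple Descriptions problem \cite{EC,Oz}. Vaishampayan \cite{Va} introduced multiple description scalar quantizers for two channels and isolated the choice of an {\em index assignment} as their combinatorial part.

Berger-Wolf and Reingold \cite{BR} posed the problem of describing the achievable rate-distortion tuples for $k$ channels, and restated it as one of arranging numbers in a matrix. They gave upper and lower bounds for a completely filled cube. For an incompletely filled cube they proposed arrangements along the diagonal. They had no lower bound valid for every choice of occupied cells, and they left this case open.

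The complete cube is the bandwidth problem for Hamming graphs. Harper solved it for $n=2$ \cite{H66} and Hendrich and Stiebitz for $k=2$ \cite{HS}. Harper \cite{H03} later showed that the optimal error under one failure has order $n^k/\sqrt k$. Berger-Wolf and Harris \cite{BH} studied unequal sides.

Less is known when there is redundancy. For two channels and an unbounded source with exactly $N$ numbers in each row and column, Balogh and Csirik \cite{BC} found the optimal error $3N^2/8+O(N)$. For fixed $k$ and growing alphabets, the leading term of the trade-off comes from priority encoding \cite{PET} and symmetric multilevel diversity coding \cite{RYH,YZ}. Tian, Mohajer and Diggavi \cite{TMD} used the latter to approximate the symmetric Gaussian problem for block codes. These results correspond to the linear term in our formula. They do not describe scalar quantizers whose redundancy is small.

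A related question concerns the {\em integrity} of a graph. This is the minimum, over vertex sets $S$, of $|S|$ plus the order of the largest component left by deleting $S$. For the $k$-dimensional hypercube, Beineke et al.\ \cite{Be} proved a lower bound of order $2^k/\sqrt k$ and an upper bound of order $2^k(\ln k)/\sqrt k$. Balogh, M\'esz\'aros and Wagner \cite{BMW} improved the upper bound to order $2^k\sqrt{(\ln k)/k}$. We prove the matching lower bound.

Our isoperimetric argument follows the semigroup method of Ledoux \cite{Le}. On the binary cube, that method and its relatives give Talagrand's inequality \cite{Ta} and its refinements, including vector-valued ones \cite{EKLM,BIM}. Kahn and Park \cite{KP} studied separation of the binary cube into two parts. We need arbitrarily many parts and constants that do not depend on the alphabet, so the usual appeal to hypercontractivity is unavailable. Our construction uses the peeling of balls from \cite{BMW}, in the random-order form familiar from \cite{CKR}.

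\subsection{Problem Statement}

Let $\Omega=\{0,\dots,n-1\}^k$, where $n\ge2$. An index assignment places the numbers $0,\dots,m-1$ in distinct cells of $\Omega$. To send a number, we send the $i$th coordinate of its cell over channel $i$.

If $l$ channels fail, the receiver learns an $l$-dimensional slice containing the cell. The {\em distortion} $D_l$ is the largest difference between two numbers in one such slice. The {\em redundancy} is
\[
r=\ln(n^k/m).
\]
Given integers $1\le d_1\le\dots\le d_L$ with $1\le L\le k$, we want the least redundancy $r^*$ for which $D_l<d_l$ for all $l\le L$.

When every $d_l$ equals $1$, this asks for the largest code of minimum distance $L+1$. An exact formula for $r^*$ would therefore settle the central problem of coding theory. For codes, the Hamming and Gilbert--Varshamov bounds give the redundancy within a constant factor. We obtain the same precision for general distortion tuples.

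\subsection{Notation and Terminology}

\begin{itemize}
\item {\em Arrangement} -- an index assignment. We identify each number with its cell.
\item {\em Distance} -- Hamming distance. Two cells share an $l$-dimensional slice exactly when their distance is at most $l$.
\item {\em Line} -- a one-dimensional slice. Along an {\em $i$-line} only coordinate $i$ varies.
\item {\em Neighborhood} -- $A^{+t}$ is the set of cells within distance $t$ of $A$, and $A^+=A^{+1}$.
\item {\em $l$-separated family} -- a family of nonempty sets of cells, any two at distance greater than $l$.
\item {\em Measure} -- $\mu(A)=|A|/n^k$. We write $\E_i$ for the average over coordinate $i$.
\item {\em Constants} -- $c$ and $C$ are positive absolute constants that may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$. We do not optimize constants. Also, $\ln^+x=\max\{0,\ln x\}$.
\end{itemize}

\section{Results}

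Put $h_l=\ln(n^k/d_l)$ for $l\le L$ and $h_{L+1}=0$. Define the cost of the $l$th failure by
\begin{equation}\label{sigma}
\sigma_l=\sqrt{\frac{h_l}{k}}+\frac{h_l}{k}+\lambda_l,
\qquad\text{where }\lambda_1=0\text{ and }
\lambda_l=\ln^+\frac{k}{l+\log_n d_l}\ \text{ for }l\ge2 .
\end{equation}
Let
\[
\Sigma_j=\sigma_1+\dots+\sigma_j,\qquad
R=\min_{0\le j\le L}\,(h_{j+1}+\Sigma_j).
\]

\begin{theorem}\label{main}
For all $n$, $k$, $L$ and $d_1\le\dots\le d_L$ with $h_L\ge 80+\ln k$, we have $r^*\asymp R$.
\end{theorem}

In words, the costs of successive failures add up. The only alternative to paying for the failures after the $j$th is to limit the source to $d_{j+1}$ values. The term $h_l/k$ is the cost familiar from priority encoding. The term $\lambda_l$ accounts for the shortage of good codes over small alphabets, and it is $O(h_l/k)$ when $n\ge k$. The square root dominates when $h_l$ is small compared with $k$.

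The hypothesis excludes only distortions within a factor $O(k)$ of the trivial value $n^k$. For one failure we remove it in Section~\ref{one}.

The lower bound is proved in three steps.
\begin{enumerate}
\item Delete occasional blocks of consecutive numbers. The remaining numbers fall into nested families of small sets, and the family at level $l$ is $l$-separated.
\item Enlarge these sets one step at a time. At step $t$ the sets of level $2t$ are still disjoint, and each grows by a factor $e^{c\sigma_{2t}}$. Since everything must fit in the cube, the costs add.
\item Treat the first failure separately. Sets at distance two can share their boundaries, and one empty cell can border $k$ different sets. We show that the union of a $1$-separated family of small sets still expands, up to a constant, as fast as a single small set is guaranteed to.
\end{enumerate}
We begin with the third step.

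\subsection{Separating the Cube into Many Pieces}

We use two standard inequalities. The Loomis--Whitney inequality \cite{LW} says that if $A_i$ is the union of the $i$-lines meeting $A$, then $\prod_i\mu(A_i)\ge\mu(A)^{k-1}$. For $u>0$ let $\Ent(u)=\E[u\ln u]-\E u\ln\E u$, and let $\Ent_i(u)$ be the same quantity computed on each $i$-line. Subadditivity of entropy \cite[Chapter 4]{BLM} says that $\Ent(u)\le\sum_i\E\Ent_i(u)$.

\begin{lemma}\label{sep}
Let $\A$ be a nonempty $1$-separated family whose members have measure at most $e^{-h}$, where $h>0$. Let $U$ be its union and $\beta=\mu(U^+\setminus U)/\mu(U)$. Then
\begin{enumerate}
\item[(a)] $1+\beta\ge e^{h/k}$;
\item[(b)] $h\le 10+840\,k\beta^2$;
\item[(c)] if $h\ge20$, then $\ln(1+\beta)\ge\frac1{100}\bigl(\sqrt{h/k}+h/k\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=U^+\setminus U$ and $\theta=\mu(U)$, so that $\mu(W)=\beta\theta$. Separation will be used in the following form:
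\begin{equation}\label{line}
\text{a line that meets $A\in\A$ is contained in $A\cup W$.}
\end{equation}

For fixed $i$, the sets $A_i$ with $A\in\A$ are disjoint subsets of $U^+$. By Loomis--Whitney and the arithmetic--geometric mean inequality,
\[
\frac1k\sum_i\mu(A_i)\ge\mu(A)^{1-1/k}\ge e^{h/k}\mu(A).
\]
Summing over $A$ proves (a). In particular $\beta>0$.

For (b) we may assume $h\ge1$. For $0<\tau<1$ let
\[
T_\tau=\prod_i\bigl((1-\tau)I+\tau\E_i\bigr).
\]
Thus $T_\tau u(x)=\E u(y)$, where $y$ is obtained from $x$ by resampling each coordinate independently with probability $\tau$. Define functions with values in the Euclidean space $\mathbb R^{\A}$ by $g=(1_A)_{A\in\A}$ and $F=(F_A)_{A\in\A}=T_\tau g$. Put $V_i=\E_i\|F-\E_iF\|^2$.

\medskip\noindent{\em The function $F$ varies slowly.} We claim that at every cell
\begin{equation}\label{grad}
\sum_i\Bigl(V_i+\|F-\E_iF\|^2\Bigr)\le\frac{1-\tau}{\tau}\,T_\tau1_U .
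\end{equation}
Fix $x$ and let $G_i(b)=\E[g(y)\mid y_i=b]$. Let $\bar G_i$ and $v_i$ be the mean and variance of $G_i(b)$ for a uniform symbol $b$. On the $i$-line through $x$, the value of $F$ at the cell with $i$th coordinate $b$ is $(1-\tau)G_i(b)+\tau\bar G_i$. Hence
\[
\operatorname{Var}G_i(y_i)=\tau v_i+\tau(1-\tau)\|G_i(x_i)-\bar G_i\|^2
=\frac{\tau\,V_i(x)}{(1-\tau)^2}+\frac{\tau\,\|F(x)-\E_iF(x)\|^2}{1-\tau}.
\]
The coordinates of $y$ are independent, so Bessel's inequality gives $\sum_i\operatorname{Var}G_i(y_i)\le\E\|g(y)\|^2=T_\tau1_U(x)$. This proves \eqref{grad}.

\medskip\noindent{\em The sets are stable under resampling.} Let $Q(\tau)=\E\langle g,T_\tau g\rangle$. Then $Q(0)=\theta$ and
\[
-Q'(\tau)=\frac1{1-\tau}\sum_i\E\langle g,F-\E_iF\rangle .
\]
An $i$-line that misses $U$ contributes nothing to the $i$th term. On an $i$-line that meets $A$, the function $F_A-\E_iF_A$ sums to zero. By \eqref{line}, its sum over the cells in $A$ is the negative of its sum over the cells in $W$. Using Cauchy--Schwarz and \eqref{grad}, we get
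\[
-Q'(\tau)\le\frac1{1-\tau}\,\E\Bigl[1_W\sum_i\|F-\E_iF\|\Bigr]
\le\beta\theta\sqrt{\frac{k}{\tau(1-\tau)}} .
\]
Integration gives $Q(\tau)\ge\theta(1-\pi\beta\sqrt{k\tau})$ for all $\tau$. From now on take
\[
\tau=\frac1{1+100k\beta^2},\qquad\text{so that}\quad\beta\sqrt{k\tau}\le\frac1{10}.
\]
Since $T_\tau$ is self-adjoint and $T_\tau^2=T_{2\tau-\tau^2}$,
\begin{equation}\label{stable}
S:=\E\|F\|^2=Q(2\tau-\tau^2)\ge\theta\Bigl(1-\frac{\pi\sqrt2}{10}\Bigr)\ge\frac\theta2 .
\end{equation}

\medskip\noindent{\em The entropy is large.} Let $S_A=\E F_A^2$. Apply Jensen's inequality to $\ln(1/F_A)$ under the density $F_A^2/S_A$. Since $\E F_A=\mu(A)$, this gives $\Ent(F_A^2)\ge S_A\ln(S_A/\mu(A)^2)$. Now $\sum_A\mu(A)^2\le\theta e^{-h}$, so the log-sum inequality and \eqref{stable} give
\begin{equation}\label{entlow}
\sum_A\Ent(F_A^2)\ge S\ln\frac{S}{\theta e^{-h}}\ge\frac\theta2(h-\ln2).
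\end{equation}

\medskip\noindent{\em The entropy is small.} Let $u>0$ be a function on one line, with mean $a$, variance $v$ and maximum $M$. Put $s=\sqrt{a^2+v}$. From $\ln z\le z-1$ and $s\ge\max\{a,\sqrt v\}$ we obtain
\begin{equation}\label{oneline}
\begin{split}
\Ent(u^2)=2\,\E\Bigl[u^2\ln\frac us\Bigr]
&\le\frac2s\,\E[u^2(u-a)]=\frac2s\,\E[(u-a)^2(u+a)]\\
&\le\frac{2(M+a)v}{s}\le4v+2(M-a)\sqrt v .
\end{split}
\end{equation}
The last term is what could grow with the alphabet, and separation controls it.

Fix an $i$-line $\ell$. Resampling the other coordinates turns it into a random $i$-line $\ell'$. On $\ell$, the maximum of $F_A$ is at most the probability that $\ell'$ meets $A$, and the mean of $F_A$ is $\E|\ell'\cap A|/n$. By \eqref{line},
\[
\max_\ell F_A-\E_iF_A\le\E\bigl[1_{\{\ell'\cap A\ne\emptyset\}}\,|\ell'\cap W|/n\bigr].
\]
The line $\ell'$ meets at most one member of $\A$. So these differences sum over $A$ to at most $\E|\ell'\cap W|/n=\E_iT_\tau1_W$. Each $F_A$ has variance at most $V_i$ on $\ell$, and these variances sum to $V_i$. Thus \eqref{oneline} gives
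\[
\sum_A\Ent_i(F_A^2)\le4V_i+2\sqrt{V_i}\;\E_iT_\tau1_W .
\]
The function $V_i$ is constant on $i$-lines. Subadditivity of entropy, Cauchy--Schwarz and \eqref{grad} now yield
\[
\sum_A\Ent(F_A^2)\le4\,\E\sum_iV_i+2\,\E\Bigl[T_\tau1_W\sum_i\sqrt{V_i}\Bigr]
\le\frac{4\theta}\tau+2\beta\theta\sqrt{\frac k\tau}\le\frac{4.2\,\theta}{\tau}.
\]
Comparison with \eqref{entlow} gives $h\le\ln2+8.4(1+100k\beta^2)$, which proves (b).

\medskip
If $h\ge k$, then (c) follows from (a). If $20\le h\le k$, then (b) gives $\beta\ge\frac1{41}\sqrt{h/k}$. Hence $\ln(1+\beta)\ge\frac1{42}\sqrt{h/k}$, and (c) follows again.
\end{proof}

Very small sets expand faster.

\begin{lemma}\label{small}
Every nonempty $B\subseteq\Omega$ satisfies $|B^+|/|B|\ge k/\log_n|B^+|$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $B^+$, and let $X_{-i}$ denote $X$ without its $i$th coordinate. Every line through a cell of $B$ lies in $B^+$. By the chain rule,
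\[
\ln|B^+|=H(X)\ge\sum_iH(X_i\mid X_{-i})\ge k\,\frac{|B|}{|B^+|}\ln n. \qedhere
\]
\end{proof}

\subsection{The Incomplete Cube: Any Number of Failures}

Throughout this section $h_L\ge80+\ln k$. It follows from \eqref{sigma} that
\begin{equation}\label{facts}
k^{-1/2}\le\sigma_l\le3h_l\quad\text{for all }l\le L,
\qquad\text{and}\qquad\sigma_2\ge\sigma_3\ge\dots\ge\sigma_L .
\end{equation}

\begin{theorem}\label{lower}
Every arrangement with $D_l<d_l$ for all $l\le L$ has redundancy $r\ge cR$.
\end{theorem}

\begin{proof}
Let $j\le L$ be the largest index with $\Sigma_j\le4h_j$. By \eqref{facts}, $j\ge1$. If $j<L$, then $4h_{j+1}<\Sigma_{j+1}\le\Sigma_j+3h_{j+1}$. So in every case $h_{j+1}\le\Sigma_j$ and $R\le2\Sigma_j$. It suffices to prove $r\ge c\Sigma_j$.

\medskip\noindent{\em Forming the classes.} Let $P=\lceil10^7\sqrt k\rceil$. For each $l\le j$, cut the integers into consecutive blocks of length $d_l$ and delete every $P$th block. Call these the {\em gaps of level $l$}. Choose the $j$ offsets independently and uniformly among the $P$ possibilities. Each number survives with probability $(1-1/P)^j\ge e^{-2j/P}$. By \eqref{facts}, we can therefore fix the offsets so that the set $U$ of survivors satisfies
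\begin{equation}\label{rprime}
r':=\ln\frac1{\mu(U)}\le r+2\cdot10^{-7}\,\Sigma_j .
\end{equation}

Two survivors belong to the same {\em $l$-class} if no gap of level at least $l$ lies between them. The classes have three properties.
\begin{itemize}
\item Each $(l+1)$-class is a union of $l$-classes.
\item Numbers in different $l$-classes differ by more than $d_l$, so the $l$-classes are $l$-separated.
\item An $l$-class has at most $Pd_l$ elements. Its measure is at most $Pe^{-h_l}\le e^{-h_l/2}$.
\end{itemize}

\medskip\noindent{\em The first failure.} Apply Lemma~\ref{sep}(c) to the $1$-classes. Since $\mu(U^+)\le1$, we get
\begin{equation}\label{first}
r'\ge\sigma_1/200 .
\end{equation}

\medskip\noindent{\em The other failures.} Let $\eta=10^{-6}$ and $\gamma_t=\eta(\sigma_2+\sigma_4+\dots+\sigma_{2t})$, with $\gamma_0=0$. We prove by induction on $t$, for $1\le t\le j/2$, that
\begin{equation}\label{growth}
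|A^{+t}|\ge e^{\gamma_t}|A|\qquad\text{for every $2t$-class $A$.}
\end{equation}
Put $l=2t$ and $B=A^{+(t-1)}$. Then $|B|\ge e^{\gamma_{t-1}}|A|$. This is trivial for $t=1$. For $t>1$ it follows from the induction hypothesis, because the $(2t-2)$-classes inside $A$ have disjoint $(t-1)$-neighborhoods.

Suppose that \eqref{growth} fails for $A$, and let $G=\ln(|B^+|/|B|)$. Then
\begin{equation}\label{fails}
G<\eta\sigma_l\qquad\text{and}\qquad|B^+|<e^{\gamma_t}Pd_l .
\end{equation}
We have $\gamma_t\le\eta\Sigma_j\le4\eta h_j\le h_l/4$, so $\mu(B)\le e^{-h_l/4}$. Lemma~\ref{sep}(c), applied to the single set $B$, gives
\begin{equation}\label{twoterms}
\sqrt{h_l/k}+h_l/k\le400\,G .
\end{equation}
It remains to bound $\lambda_l=\ln^+(1/u)$, where $u=(l+\log_nd_l)/k$. We may assume $u<1$.

If $u\ge1/256$, then
\[
\lambda_l\le256(1-u)\le\frac{256\,h_l}{k\ln n}\le\frac{370\,h_l}k\le148000\,G .
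\]
If $u<1/256$, then $k>512$, and so $\log_nP\le\sqrt{2k}\le k\sqrt u$. Also $\log_nd_l\le k\sqrt u$. Since $h_{2s}\le k\ln n$ and $\lambda_{2s}\le\sqrt{k/s}$, we have $\sigma_{2s}\le4\sqrt{k/s}\,\ln n$. Hence $\gamma_t/\ln n\le8\eta\sqrt{kt}\le k\sqrt u$. By \eqref{fails}, $\log_n|B^+|\le3k\sqrt u$, and Lemma~\ref{small} gives
\[
G\ge\ln\frac1{3\sqrt u}\ge\frac{\lambda_l}4 .
\]
In both cases \eqref{twoterms} yields $\sigma_l\le10^6G$, contrary to \eqref{fails}. This proves \eqref{growth}.

Now take $t=\lfloor j/2\rfloor$. If $t\ge1$, the $t$-neighborhoods of the $2t$-classes are disjoint, so $r'\ge\gamma_t$. For $t=0$ this inequality is trivial. By \eqref{facts}, \eqref{first} and \eqref{rprime},
\[
\Sigma_j\le\sigma_1+2\gamma_t/\eta\le3\cdot10^6\,r'\le3\cdot10^6\,r+0.6\,\Sigma_j .
\]
Hence $r\ge c\Sigma_j$.
\end{proof}

\medskip\noindent{\bf The algorithm.} We build one random separated family for each dyadic range of $l$ and keep the cells covered by all of them. The next lemma supplies the families.

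\begin{lemma}\label{layer}
Let $1\le l\le k$, and let $d$ be a positive integer with $h=\ln(n^k/d)\ge80+\ln k$. Let $\sigma$ be given by \eqref{sigma} with $h$ and $d$ in place of $h_l$ and $d_l$. There is a random $l$-separated family of sets, each of size at most $d$, that covers every cell with probability at least $e^{-Cl\sigma}$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $\mathbb Z_n^k$, and let $B\subseteq\Omega$ be nonempty. Choose a uniformly random order $\prec$ on $\Omega$ and put
\[
A_z=(z+B)\setminus\bigcup_{z'\prec z}(z'+B^{+l}).
\]
The nonempty sets $A_z$ are $l$-separated and have size at most $|B|$. A cell $x$ is covered exactly when the first $z$ with $x\in z+B^{+l}$ satisfies $x\in z+B$. This has probability $|B|/|B^{+l}|$. So it suffices to find $B$ with $|B|\le d$ and $\ln(|B^{+l}|/|B|)\le Cl\sigma$.

For an integer $s$ with $1\le s<n$, let $\nu(x)$ be the number of coordinates with $x_i\ge s$. Let $B_t=\{x:\nu(x)\le t\}$. Then $B_t^{+l}\subseteq B_{t+l}$. Write $b=d^{1/k}=ne^{-h/k}$.

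\medskip\noindent{\em Case 1: $h\le k/36$.} Take $s=\lfloor n/2\rfloor$, so that $a=s/n\in[1/3,1/2]$. Let $w=1-3\sqrt{h/k}\in[1/2,1)$, and choose the integer $t\ge0$ that maximizes $w^{2t}\mu(B_t)$. Then
\[
\ln\frac{|B_{t+l}|}{|B_t|}\le-2l\ln w\le12\,l\sqrt{h/k}.
\]
We have $w^t\mu(B_t)\le\E w^\nu$, and the choice of $t$ gives $(k+1)w^{2t}\mu(B_t)\ge\E w^{2\nu}$. Therefore
\[
\mu(B_t)\le(k+1)\frac{(\E w^\nu)^2}{\E w^{2\nu}}
=(k+1)\left(1-\frac{a(1-a)(1-w)^2}{a+(1-a)w^2}\right)^k
\le(k+1)e^{-2h}\le e^{-h}.
\]
So $B=B_t$ works.

\medskip\noindent{\em Case 2: $h>k/36$ and $l=1$.} Here we use a parity check instead. Split the alphabet into $q=\lceil n/\lfloor b\rfloor\rceil\le4e^{h/k}$ parts of size at most $b$, and label them by $\mathbb Z_q$. This cuts $\Omega$ into boxes of size at most $d$. Keep the boxes whose $k$ labels sum to a uniformly random residue. They are $1$-separated, and each cell is covered with probability $1/q$. Finally, $\ln q\le Ch/k$.

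\medskip\noindent{\em Case 3: $h>k/36$ and $l\ge2$.} Take $s=\max\{1,\lfloor b/2\rfloor\}$ and $q=n/s$, so that $2\le q\le4e^{h/k}$. Put $\delta=\log_nd$. Then $s^k2^\delta\le d$. Indeed, for $s=1$ this follows from $n\ge2$, and otherwise it follows from $s\le b/2$ and $\delta\le k$. We have
\[
|B_t|=s^k\sum_{i\le t}\binom ki(q-1)^i .
\]
Let $t$ be the largest integer with $|B_t|\le d$, so $0\le t<k$. Put $v=(t+1)/k$. Then
\[
2^\delta<\frac{|B_{t+1}|}{s^k}\le(eq/v)^{vk}\le\exp\bigl(k\sqrt{eqv}\bigr),
\qquad\text{whence}\quad v\ge\frac{(\delta/k)^2}{6q}.
\]
For $1\le i\le2k$ we have $|B_i|/|B_{i-1}|\le kq/i$. Also $\prod_{i=1}^l(t+i)\ge\max\{t+1,l/e\}^l$. It follows that
\[
\frac1l\ln\frac{|B_{t+l}|}{|B_t|}
\le\ln\frac{q}{\max\{v,\,l/(ek)\}}
\le\ln(24q^2)+2\ln\frac{k}{l+\delta}\le C\sigma .
\]
So again $B=B_t$ works.
\end{proof}

\noindent{\bf Algorithm PEEL.} Let $j$ attain the minimum in the definition of $R$.
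\begin{enumerate}
\item For each power of two $p=1,2,4,\dots$ with $p\le j$, independently draw a family $\A_p$ from Lemma~\ref{layer}, with $l=\min\{2p-1,k\}$ and $d=d_p$. Number its members arbitrarily.
\item Let $U$ be the set of cells covered by all the families. (If $j=0$, then $U=\Omega$.)
\item Sort $U$ lexicographically by the numbers of the members containing a cell, starting with the largest $p$. Break ties arbitrarily.
\item Write $0,1,2,\dots$ into the cells of $U$ in this order. If $j<L$, stop after at most $d_{j+1}$ cells.
\end{enumerate}

\begin{theorem}\label{upper}
PEEL always gives $D_l<d_l$ for all $l\le L$. With positive probability its redundancy is at most $CR$.
\end{theorem}

\begin{proof}
Suppose that two occupied cells are within distance $l\le j$. Let $p$ be the power of two with $p\le l<2p$. For every $p'\ge p$, the two cells lie in the same member of $\A_{p'}$. So all cells between them in the order lie in one member of $\A_p$, and their numbers differ by less than $d_p\le d_l$. For $l>j$, the bound holds because $m\le d_{j+1}\le d_l$.

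The family $\A_p$ covers each cell with probability at least $e^{-Cp\sigma_p}$. By \eqref{facts}, $p\sigma_p\le2\sum_{p/2<l\le p}\sigma_l$. Hence $\E\mu(U)\ge e^{-2C\Sigma_j}$. Any outcome that is at least as large as the expectation has redundancy at most $\max\{2C\Sigma_j,h_{j+1}\}\le CR$.
\end{proof}

Theorems~\ref{lower} and~\ref{upper} together prove Theorem~\ref{main}.

\subsection{The Incomplete Cube: One Failure}\label{one}

One failure causes no distortion when $m\le n^{k-1}$, because of the parity check code. The following covers every other value of $m$.

\begin{corollary}\label{single}
Let $k\ge2$ and $n^{k-1}\le m\le n^k$, and put $r=\ln(n^k/m)$. The least possible value $D$ of $D_1$ satisfies
\[
1+\ln\frac{n^k}{D+1}\ \asymp\ \ln k+k\min\{r,r^2\}.
\]
\end{corollary}

\begin{proof}
Put $h=\ln(n^k/(D+1))\ge0$ and $\psi=\min\{r,r^2\}$.

If $h<80+\ln k$, the upper bound on $1+h$ is clear. Otherwise apply Theorem~\ref{lower} with $L=1$ and $d_1=D+1$. Here $R=\min\{h,\sigma_1\}\ge\sigma_1/3$. So $r\ge c(\sqrt{h/k}+h/k)$, which gives $h\le Ck\psi$.

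For the lower bound, first sort the cells by the function $\nu$ from the proof of Lemma~\ref{layer}, with $s=\lfloor n/2\rfloor$. Fill the first $m$ cells. Each line lies in two consecutive level sets of $\nu$, and these have measure $O(k^{-1/2})$. Hence $1+h\ge c\ln k$.

Next let $h'=c'k\psi$ for a small constant $c'$. If $h'\le81+\ln k$, we are done. Otherwise take $d_1=\lceil n^ke^{-h'}\rceil$. Since $h'\le k\ln n$, we have $h'-\ln2\le h_1\le h'$, and so $\sigma_1\le2\sqrt{c'}\,r$. If $c'$ is small enough, Theorem~\ref{upper} arranges at least $m$ numbers with $D_1<d_1$. Keeping the first $m$ of them shows that $h\ge h'-\ln2$.
\end{proof}

Lemma~\ref{sep} does not refer to the order of the numbers, so it also applies to vertex deletion. Let $K_n^k$ be the Hamming graph on $\Omega$, in which cells at distance one are adjacent.

\begin{corollary}\label{integrity}
Deleting a fraction $\varepsilon\le1/2$ of the vertices of $K_n^k$ leaves a component with at least $n^k\exp(-10-3360\,k\varepsilon^2)$ vertices. For all sufficiently large $k$ and all $n\ge2$, the integrity of $K_n^k$ is $\asymp n^k\sqrt{(\ln k)/k}$.
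\end{corollary}

\begin{proof}
The remaining components form a $1$-separated family with $\beta\le\varepsilon/(1-\varepsilon)\le2\varepsilon$. So the first statement follows from Lemma~\ref{sep}(b).

If $\varepsilon\le\frac1{200}\sqrt{(\ln k)/k}$, some component therefore has at least $e^{-10}n^kk^{-1/10}$ vertices. This proves the lower bound on the integrity.

For the upper bound, which for $n=2$ is due to \cite{BMW}, use Lemma~\ref{layer} with $l=1$ and $d=\lfloor e^{-80}n^k/k\rfloor$. Delete the uncovered cells. Their expected measure is $O(\sqrt{(\ln k)/k})$, and every remaining component has at most $d$ vertices.
\end{proof}

\subsection{Unequal Channel Rates}

Now let channel $i$ have $n_i$ symbols. For one failure and an integer ratio of cells to numbers, we can locate the distortion itself within a constant factor, under a divisibility condition.

\begin{theorem}\label{unequal}
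Let $q=n_1\cdots n_k/m$ and $N=\prod_i(n_i/q)$. Every arrangement of $m$ numbers satisfies
\[
D_1\ge\sqrt{\frac2{\pi k}}\,\Bigl(\frac Ne-1\Bigr).
\]
If $q$ is an integer and $2q$ divides every $n_i$, then some arrangement satisfies
\[
D_1\le(1+o(1))\sqrt{\frac2{\pi k}}\;N,
\]
where $o(1)$ depends only on $k$ and tends to zero as $k\to\infty$.
\end{theorem}

\begin{proof}
Let $X$ be a uniformly random occupied cell. Then
\[
H(X_i\mid X_{-i})\ge\ln m-\sum_{i'\ne i}\ln n_{i'}=\ln(n_i/q).
\]
If $D_1=0$, these entropies vanish, so $N\le1$ and the bound holds. Otherwise put $\alpha=D_1\sqrt k/2$. Let $Z$ be the number in cell $X$ plus independent centered Gaussian noise of variance $\alpha^2$.

Given $X_{-i}$, the number in cell $X$ has variance at most $D_1^2/4$. The capacity formula for the Gaussian channel gives $I(X_i;Z\mid X_{-i})\le D_1^2/(8\alpha^2)=1/(2k)$. By the chain rule,
\[
H(X\mid Z)\ge\sum_iH(X_i\mid X_{-i},Z)\ge\ln N-\tfrac12 .
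\]
The density of $Z$ is at most $\frac1m\bigl(1+\frac1{\sqrt{2\pi}\,\alpha}\bigr)$. Writing $h(Z)$ for differential entropy, we therefore have
\[
H(X\mid Z)=\ln m-h(Z)+\tfrac12\ln(2\pi e\alpha^2)\le\tfrac12+\ln\bigl(1+\sqrt{2\pi}\,\alpha\bigr).
\]
Together these give $N\le e\bigl(1+D_1\sqrt{\pi k/2}\bigr)$, which is the lower bound.

For the construction, split each alphabet into $q$ equal parts labeled by $\mathbb Z_q$. Keep the $q^{k-1}$ boxes whose labels sum to zero. They are $1$-separated, each has $N$ cells, and together they have $m$ cells. Fill them one after another.

Inside a box, use the arrangement by orthants familiar from the complete cube \cite{H03,BH}. Halve every side, and fill the $2^k$ resulting orthants in the order of an optimal numbering of the hypercube. Harper \cite{H66} showed that this numbering has bandwidth
\[
b_k=\sum_{i=0}^{k-1}\binom i{\lfloor i/2\rfloor}\sim2^k\sqrt{\frac2{\pi k}} .
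\]
Hence $D_1\le(b_k+1)N/2^k$.
\end{proof}

Thus, when $q$ is an integer as above and $k$ is large, a checkerboard of complete boxes is within a factor $e+o(1)$ of the best arrangement of any shape.

\section{Conclusions}

For $k$ channels of equal rate, we have determined within a constant factor the redundancy required by a tuple of distortions, one for each number of failures. The costs of successive failures add, and at low redundancy each cost is the square root of the linear term suggested by erasure coding. For one failure this gives the order of the distortion exponent of the incomplete cube for every $m$. The same inequality gives the order of the integrity of the hypercube and of all high-dimensional Hamming graphs.

We have not determined the best constants, and in particular we do not find the exactly optimal arrangement of an incomplete square. Two ranges also remain open for more than one failure: distortions within a factor $O(k)$ of $n^k$, and unequal channel rates.

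\begin{thebibliography}{99}\small
\bibitem{PET} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby and M. Sudan, Priority encoding transmission, {\em IEEE Trans. Inform. Theory} 42 (1996).
\bibitem{BC} J. Balogh and J. A. Csirik, Index assignment for two-channel quantization, {\em IEEE Trans. Inform. Theory} 50 (2004).
\bibitem{BMW} J. Balogh, T. M\'esz\'aros and A. Z. Wagner, Two results about the hypercube, arXiv:1710.08509.
\bibitem{Be} L. W. Beineke, W. Goddard, P. Hamburger, D. J. Kleitman, M. J. Lipman and R. E. Pippert, The integrity of the cube is small, {\em J. Combin. Math. Combin. Comput.} 9 (1991).
\bibitem{BIM} D. Beltran, P. Ivanisvili and J. Madrid, On sharp isoperimetric inequalities on the hypercube, arXiv:2303.06738.
\bibitem{BH} T. Y. Berger-Wolf and M. A. Harris, Sharp bounds for bandwidth of clique products, arXiv:cs/0305051.
\bibitem{BR} T. Y. Berger-Wolf and E. M. Reingold, Index assignment for multichannel communication under failure, arXiv:cs/0011045.
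\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\em Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CKR} G. C\u{a}linescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, {\em SIAM J. Comput.} 34 (2005).
\bibitem{EKLM} R. Eldan, G. Kindler, N. Lifshitz and D. Minzer, Isoperimetric inequalities made simpler, arXiv:2204.06686.
\bibitem{EC} A. El Gamal and T. M. Cover, Achievable rates for multiple descriptions, {\em IEEE Trans. Inform. Theory} 28 (1982).
\bibitem{H66} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, {\em J. Combin. Theory} 1 (1966).
\bibitem{H03} L. H. Harper, On the bandwidth of a Hamming graph, {\em Theoret. Comput. Sci.} 301 (2003).
\bibitem{HS} U. Hendrich and M. Stiebitz, On the bandwidth of graph products, {\em J. Inform. Process. Cybernet.} 28 (1992).
\bibitem{KP} J. Kahn and J. Park, An isoperimetric inequality for the Hamming cube and some consequences, arXiv:1909.04274.
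\bibitem{Le} M. Ledoux, A simple analytic proof of an inequality by P. Buser, {\em Proc. Amer. Math. Soc.} 121 (1994).
\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, {\em Bull. Amer. Math. Soc.} 55 (1949).
\bibitem{Oz} L. Ozarow, On a source-coding problem with two channels and three receivers, {\em Bell System Tech. J.} 59 (1980).
\bibitem{RYH} J. R. Roche, R. W. Yeung and K. P. Hau, Symmetrical multilevel diversity coding, {\em IEEE Trans. Inform. Theory} 43 (1997).
\bibitem{Ta} M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, {\em Geom. Funct. Anal.} 3 (1993).
\bibitem{TMD} C. Tian, S. Mohajer and S. N. Diggavi, Approximating the Gaussian multiple description rate region under symmetric distortion constraints, {\em IEEE Trans. Inform. Theory} 55 (2009).
\bibitem{Va} V. A. Vaishampayan, Design of multiple description scalar quantizers, {\em IEEE Trans. Inform. Theory} 39 (1993).
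\bibitem{YZ} R. W. Yeung and Z. Zhang, On symmetrical multilevel diversity coding, {\em IEEE Trans. Inform. Theory} 45 (1999).
\end{thebibliography}

\end{document}
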